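\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\pf}[1]{\medskip\par\noindent{\bf #1:}\ \ }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A Short Proof of Universal Memory Estimation for Finitarily Markovian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morvai and Weiss showed that the memory length of an unknown finitarily
Markovian process on a finite or countable alphabet can be recovered,
eventually almost surely, from longer and longer stretches of its past.
We prove this theorem, for their estimator and their whole range of
parameters, by bounding the expectation of a single nonnegative sum.
No return times, independence lemma or quoted concentration inequality
are needed. The same bound yields their forward estimation theorem
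along stopping times of density at least $1-\epsilon$. We also obtain
their two theorems excluding density one from one Baire category argument.
\end{abstract}

\section{Introduction}

In a finitarily Markovian process the law of the next letter is settled
by a finite piece of the past, whose length is random and need not be
bounded. Morvai and Weiss \cite{MW07} proved that this length can be
learned from one sample path, with no knowledge of the distribution.
Related problems for finite alphabets were treated by B\"uhlmann and
Wyner \cite{BW99} and by Csisz\'ar and Talata \cite{CT06}. The difficulty
in \cite{MW07} is that empirical conditional probabilities must be
controlled for infinitely many words at once, since neither the alphabet
nor the length of the words is bounded. The purpose of this note is to
do that in a few lines.

We begin with notation. Throughout, $\{X_n\}_{n=-\infty}^{\infty}$ is a
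stationary ergodic process with a finite or countable alphabet ${\cal X}$.
We write $X_m^n$ for the word $X_m\dots X_n$, which is empty if $m>n$.
For a word $w$ of length $|w|\ge0$ and a letter $x$, put
$p(w)=P(X_1^{|w|}=w)$ and, if $p(w)>0$, $p(x|w)=p(wx)/p(w)$. Almost surely
only words of positive probability occur, and we discard the exceptional
null set.

\begin{definition}
A word $w$ with $p(w)>0$ is a memory word if $p(x|zw)=p(x|w)$ for every
word $z$ and letter $x$ such that $p(zwx)>0$.
\end{definition}

Two probability vectors that agree on the support of one of them are
equal. Hence, if $w$ is a memory word and $p(zw)>0$, then
\begin{equation}\label{ext}
p(\cdot|zw)=p(\cdot|w),\quad\mbox{and $zw$ is again a memory word.}
\end{equation}

\begin{definition}
The memory length $K(X^0_{-\infty})$ is the length of the shortest suffix
of $X^0_{-\infty}$ that is a memory word, or $\infty$ if there is none.
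The process is finitarily Markovian if $K(X^0_{-\infty})<\infty$ almost
surely.
\end{definition}

The main result of \cite{MW07} (Theorems 1 and 2 there) is that an
explicit test recognizes memory words, and consequently finds
$K(X^0_{-\infty})$ from $X^0_{-n}$ for all large $n$. The proof there fixes
an occurrence of a word and follows its return times in both directions.
It shows that the letters seen after these returns are conditionally
independent, applies Hoeffding's inequality, and sums over locations,
lengths and numbers of returns. The later order estimator of \cite{MW08}
rests on the same independence lemma. For tests of whole sets of words
see \cite{MW13}.

We argue differently. Suppose that a memory word $v$ has been followed
by some letter $N$ times, and by the letter $x$ exactly $Np(x|v)+D$ times.
To the pair $(v,x)$ we attach the number
$$
(\cosh(\delta D)-1)\,e^{-\delta^2N}.
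$$
Because $1$ has been subtracted, this number starts at zero, and its mean
grows by at most $p(vx)$ per observation. The probabilities of the words
of one length add up to one, whatever the alphabet, so we can simply sum
over all pairs $(v,x)$.

Several ingredients are known. Peres and Shields \cite{PS05} use the
martingale $D$ to estimate the order of a finite alphabet chain. The
exponential moment calculation is the classical one behind Bernstein type
inequalities (cf.\ Freedman \cite{F75}), and the hyperbolic cosine is used
in such calculations by Pinelis \cite{P94}. Closest to our Lemma~\ref{key}
is the overestimation bound of Garivier and Leonardi \cite{GL11}. They
apply a martingale deviation inequality conditionally on the occurrence
of each word, and then count the words that occur. Their bound depends on
the size of the alphabet, which must be finite. What we add is the use of
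a quantity that vanishes at the start and can be summed over all words
and letters, with no conditioning on occurrence.

The main theorem is proved in \S2, which uses only Markov's inequality,
the Borel--Cantelli lemma and the ergodic theorem. The other two sections
treat its companions. In \S3 we deduce the forward results (Theorems 3 and
4 of \cite{MW07}); the passage from the test to the stopping times follows
Morvai and Weiss. In \S4 we give a common proof of their two negative
results (Theorems 6 and 7 there). We do not revisit their second forward
scheme or their applications to prediction.

\section{Backward Estimation of the Memory Length}

The statistics below are those of \cite{MW07}, in lighter notation. They
are computed from a sample of $n+1$ consecutive letters, which in this
section is $X^0_{-n}$. Let $N_n(v,x)$ be the number of occurrences of the
word $vx$ in the sample, overlaps allowed, and put
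$$
N_n(v)=\sum_{x\in{\cal X}}N_n(v,x),\qquad
\hat p_n(x|v)=\frac{N_n(v,x)}{N_n(v)}\quad\mbox{if }N_n(v)>0 .
$$
Fix any $0<\gamma<1$ and $0<\beta<(1-\gamma)/2$. With $\max\emptyset=0$, let
$$
\hat\Delta_n(w)=\max\left\{\,|\hat p_n(x|w)-\hat p_n(x|zw)|\ :\
|z|\ge1,\ x\in{\cal X},\ N_n(zw,x)>n^{1-\gamma}\right\}.
$$
The test $NTEST_n(w)$ answers $YES$ when $\hat\Delta_n(w)\le n^{-\beta}$,
and $NO$ otherwise. It is meant for words of positive probability, the
only ones that are ever observed.

\begin{theorem}\label{test}
Almost surely, the following holds for every word $w$ with $p(w)>0$. For
all sufficiently large $n$, $NTEST_n(w)=YES$ if and only if $w$ is a
memory word.
\end{theorem}

Let $\chi_n$ be the least $k$ with $0\le k<n$ and
$NTEST_n(X^0_{-k+1})=YES$, and let $\chi_n=n$ if there is none.

\begin{theorem}\label{back}
If the process is finitarily Markovian, then almost surely
$\chi_n=K(X^0_{-\infty})$ for all sufficiently large $n$.
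\end{theorem}

Both theorems rest on one lemma.

\begin{lemma}\label{key}
Let $0<\delta\le1$ and $m>0$. The probability that
$$
N_n(v)\ge m\quad\mbox{and}\quad|\hat p_n(x|v)-p(x|v)|>2\delta
$$
for some memory word $v$ and some letter $x$ is at most
$2(n+2)^2e^{-\delta^2m}$.
\end{lemma}

\pf{Proof}
By stationarity we may take the sample to be $X_0^n$. Fix a memory word
$v$ and a letter $x$, and let $q=p(x|v)$. Counting in $X_0^t$, put
$$
N_t=N_t(v),\qquad D_t=N_t(v,x)-qN_t,\qquad
F_t=(\cosh(\delta D_t)-1)\,e^{-\delta^2N_t}\ge0 .
$$
All three vanish for $t=-1$.

Let $0\le t\le n$ and condition on $X_0^{t-1}$. If this word does not end
in $v$, then $F_t=F_{t-1}$. If it does, then $N_t=N_{t-1}+1$ and
$D_t=D_{t-1}+\xi$, where $\xi=1_{\{X_t=x\}}-q$. By (\ref{ext}), $\xi$ has
conditional mean $0$ and conditional variance $q(1-q)\le q$. Since
$e^u\le1+u+u^2$ for $|u|\le1$, both $e^{\delta\xi}$ and $e^{-\delta\xi}$
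have conditional mean at most $1+\delta^2q$. Therefore
\begin{align*}
E\left(\cosh(\delta D_t)-1\,|\,X_0^{t-1}\right)
&\le(1+\delta^2q)\cosh(\delta D_{t-1})-1\\
&\le e^{\delta^2}\left(\cosh(\delta D_{t-1})-1\right)+q .
\end{align*}
Multiplying by $e^{-\delta^2(N_{t-1}+1)}\le1$ gives
$E(F_t|X_0^{t-1})\le F_{t-1}+q$. This second case has probability at most
$p(v)$, so $EF_t\le EF_{t-1}+p(vx)$. Hence
$$
EF_n\le(n+1)\,p(vx).
$$

Let $F$ be the sum of the variables $F_n$ over all memory words $v$ with
$|v|\le n$ and all letters $x$. For each of the $n+1$ lengths of $v$ the
numbers $p(vx)$ add up to at most one, so $EF\le(n+1)^2$.

On the event in the lemma, one of these pairs has $N_n\ge m$ and
$|D_n|>2\delta N_n$, and so
$$
1+F\ \ge\ \cosh(\delta D_n)\,e^{-\delta^2N_n}\ \ge\
\tfrac12e^{\delta^2N_n}\ \ge\ \tfrac12e^{\delta^2m}.
$$
Now apply Markov's inequality to $1+F$.
\done

\pf{Proof of Theorem~\ref{test}}
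Take $\delta=n^{-\beta}/4$ and $m=n^{1-\gamma}$ in Lemma~\ref{key}. The
bound is $2(n+2)^2\exp(-n^{1-\gamma-2\beta}/16)$, which is summable. By
the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{unif}
|\hat p_n(x|v)-p(x|v)|\le n^{-\beta}/2
\end{equation}
for all letters $x$ and all memory words $v$ with $N_n(v)\ge n^{1-\gamma}$.

Let $w$ be a memory word and let $N_n(zw,x)>n^{1-\gamma}$. Then
$N_n(w)\ge N_n(zw)>n^{1-\gamma}$. By (\ref{ext}) and (\ref{unif}), both
$\hat p_n(x|w)$ and $\hat p_n(x|zw)$ are within $n^{-\beta}/2$ of $p(x|w)$.
Thus $\hat\Delta_n(w)\le n^{-\beta}$ for all large $n$, and indeed for all
memory words simultaneously.

If $p(w)>0$ and $w$ is not a memory word, choose $z$ and $x$ with
$p(zwx)>0$ and $p(x|zw)\ne p(x|w)$. By the ergodic theorem, almost surely
$N_n(zw,x)>n^{1-\gamma}$ for large $n$, and
$$
\liminf_{n\to\infty}\hat\Delta_n(w)\ge|p(x|w)-p(x|zw)|>0 .
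$$
So the answer is eventually $NO$. As there are countably many words, one
null set serves for all of them.
\done

\pf{Proof of Theorem~\ref{back}}
Apply Theorem~\ref{test} to the finitely many words $X^0_{-k+1}$ with
$0\le k\le K(X^0_{-\infty})$. For large $n$ the longest is accepted and
the others are rejected.
\done

\section{Forward Estimation of the Memory Length}

Let $PTEST_n$ be the same test, computed from the sample $X_0^n$.

\begin{theorem}\label{ftest}
Theorem~\ref{test} holds with $PTEST_n$ in place of $NTEST_n$.
\end{theorem}

The forward scheme of \cite{MW07} is as follows. Fix $\epsilon>0$, and
enumerate all words as $w(0),w(1),\dots$ so that each comes after its
proper suffixes. Let $A_n(j)$ be the set of $t\in\{0,\dots,n\}$ such that
$X_0^t$ ends in some $w(i)$ with $i\le j$ and $PTEST_n(w(i))=YES$. Let
$\theta_n$ be the least $j<n$ with
$$
|A_n(j)|\ge(1-\epsilon/2)(n+1),
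$$
or $n$ if there is none. An estimate is given at the times in
${\cal N}=\{n\ge1:n\in A_n(\theta_n)\}$. It is the length $\rho_n$ of the
shortest suffix of $X_0^n$ accepted by $PTEST_n$. Both $\rho_n$ and the
event $n\in{\cal N}$ are determined by $X_0^n$.

\begin{theorem}\label{forward}
If the process is finitarily Markovian, then almost surely
$$
\liminf_{n\to\infty}\frac{|{\cal N}\cap\{0,\dots,n-1\}|}{n}\ge1-\epsilon,
$$
and for all sufficiently large $n\in{\cal N}$ we have
$\rho_n=K(X^n_{-\infty})$ and the word $X^n_{n-\rho_n+1}$ occurs at least
$n^{1-\gamma}$ times in $X_0^n$.
\end{theorem}

\pf{Proof of Theorem~\ref{ftest}}
The proof of Theorem~\ref{test} used Lemma~\ref{key} and the ergodic
theorem, and both hold for the samples $X_0^n$ as well.
\done

\pf{Proof of Theorem~\ref{forward}}
Let $c_j$ be the probability that $X^0_{-\infty}$ ends in a memory word of
index at most $j$. Then $c_j\uparrow1$. Let $J$ be least with
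$c_J\ge1-\epsilon/2$, and choose $L\ge J$ with $c_L>1-\epsilon/2$. By
Theorem~\ref{ftest}, for large $n$ the test is correct on all of
$w(0),\dots,w(L)$ that ever occur. The ergodic theorem then gives
$|A_n(j)|/(n+1)\to c_j$ for $j\le L$, and so $J\le\theta_n\le L$
eventually.

Since $\theta_n\ge J$, every large $n$ at which a memory word of index at
most $J$ ends belongs to ${\cal N}$. These times have density
$c_J\ge1-\epsilon$.

Since $\theta_n\le L$, for large $n\in{\cal N}$ the sample ends in an
accepted word of index at most $L$. Its suffixes also have index at most
$L$, so they are all classified correctly, and $\rho_n=K(X^n_{-\infty})$.
Finally, $X^n_{n-\rho_n+1}$ lies in a fixed finite set of words of positive
probability, each of which eventually occurs at least $n^{1-\gamma}$ times.
\done

\section{Limitations on Forward Estimation with Density One}

A \emph{scheme} consists of strictly increasing stopping times $\lambda_n$
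and integer valued estimators $h_n(X_0^{\lambda_n})$. (Real valued
estimators may be rounded.) It \emph{succeeds} on a process if, almost
surely, $\lambda_n/n\to1$ and
$h_n(X_0^{\lambda_n})=K(X_{-\infty}^{\lambda_n})$ for all large $n$. All
processes are still stationary and ergodic.

\begin{theorem}\label{negc}
No scheme succeeds on all Markov chains of order two with alphabet
$\{0,1,2,\dots\}$.
\end{theorem}

\begin{theorem}\label{negb}
If a scheme succeeds on all binary Markov chains of finite order, then
there is a binary finitarily Markovian process for which, almost surely,
$h_n(X_0^{\lambda_n})\ne K(X_{-\infty}^{\lambda_n})$ infinitely often.
\end{theorem}

Our examples are functions of one fixed Markov chain. Morvai and Weiss use
this device, with a chain taken from Ryabko \cite{R88}, for the binary case
in \cite{MW07} and for their second proof of Theorem~\ref{negc} in
\cite{MW08}. That second proof also destroys memory words by running
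through letters in reverse order, as we do. Here the inductive
constructions of those papers are replaced by Baire's theorem.

Let $\{M_t\}$ be the stationary Markov chain on the pairs $(j,i)$ with
$j\ge2$ and $0\le i\le j$ that moves from $(j,i)$ to $(j,i+1)$ if $i<j$,
and from $(j,j)$ to $(j',0)$ with probability $2^{1-j'}$. It is irreducible
with stationary distribution $\pi(j,i)=2^{-j-1}$, hence ergodic. Call a
run $(j,0),\dots,(j,j)$ a block of type $j$. For $S\subseteq\{2,3,\dots\}$,
define the process $X^S$ by writing on each block of type $j$ the word of
length $j+1$ given in the table. The table also specifies a marker and a
set of words $U$.
$$
\begin{array}{l|c|c|c|c}
 & j\notin S & j\in S & \mbox{marker} & U\\ \hline
\mbox{countable case} & 0,j,j-1,\dots,1 & 0,1,2,\dots,j & 0
 & \mbox{the letters }k\ge2\\
\mbox{binary case} & 10^j & 110^{j-1} & 01 & \{0^k:k\ge1\}
\end{array}
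$$

\begin{lemma}\label{family}
Every $X^S$ is finitarily Markovian. In the countable case it is Markov of
order two whenever $S$ and its complement are nonempty. In both cases:
\begin{itemize}
\item[(a)] if $S$ is finite and nonempty, then $X^S$ is Markov of finite
order and $U$ contains a memory word;
\item[(b)] if $S$ and its complement are infinite, then $U$ contains no
memory word.
\end{itemize}
\end{lemma}

\pf{Proof}
A block begins at time $t$ exactly when a marker ends at time $t$. Given
this event, the process from $t$ on is independent of the process before
$t$. So every word of positive probability that contains the marker is a
memory word, and $X^S$ is finitarily Markovian.

\emph{Countable case.} A two-letter word that occurs and avoids $0$ is
either $(k+1,k)$, which is always followed by $k-1$, or $(k,k+1)$, which is
always preceded by $0,1,\dots,k-1$. Both are memory words, so the order is
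at most two. A letter $k>\max S$ is always followed by $k-1$, which gives
(a). Suppose instead that $k\ge2$ and that both $S$ and its complement
have an element $\ge k$. Then $k$ is sometimes followed by $k-1$, while the
word $(k-1,k)$ occurs and is never followed by $k-1$. By (\ref{ext}), $k$
is not a memory word. This gives (b) and, for $k=2$, the claim about the
order.

\emph{Binary case.} If the complement of $S$ is infinite, then for $i\ge2$
$$
p(1|010^i)=\frac{2^{-i}\,1_{\{i\notin S\}}}{\sum_{j\ge i,\ j\notin S}2^{-j}}.
$$
In (b) this is zero for arbitrarily large $i$ and positive for arbitrarily
large $i$, so no $0^k$ is a memory word. In (a) take $k>\max S$. A past
that ends in $0^k$ ends in the memory word $010^i$ for some $i\ge k$, and
then $p(1|010^i)=1/2$. So $0^k$ is a memory word. Since $111$ never occurs,
every word of length $k+2$ that occurs contains $01$ or ends in $0^k$.
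Hence the order is at most $k+2$.
\done

\pf{Proof of Theorems~\ref{negc} and \ref{negb}}
Suppose that a scheme succeeds on the class of Markov chains in question.
Call a time $t$ \emph{flagged} if $t=\lambda_n$ for some $n$ and $X_0^t$
ends in a word $u\in U$ with $h_n(X_0^t)\le|u|$. This depends only on
$X_0^t$. For $r\ge1$ let
$$
G_r=\{S:\ P(X^S\mbox{ has at least $r$ flagged times})>1-1/r\}.
$$
We give the sets $S$ the product topology of $\{0,1\}^{\{2,3,\dots\}}$.

The set $G_r$ is open. Indeed, if $S_l\to S$, then for each path of
$\{M_t\}$ and each $t$, the processes $X^{S_l}$ and $X^S$ agree on
$\{0,\dots,t\}$ for large $l$. By Fatou's lemma the probability defining
$G_r$ is therefore lower semicontinuous in $S$.

The set $G_r$ is dense, because it contains every finite nonempty $S$. For
such $S$ the scheme succeeds on $X^S$, and some $u\in U$ is a memory word,
by Lemma~\ref{family}. The word $u$ has positive frequency and the stopping
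times have density one, so $u$ ends at infinitely many $\lambda_n$. At all
but finitely many of them $h_n=K\le|u|$, so they are flagged.

By Baire's theorem $\bigcap_rG_r$ is a dense $G_\delta$ in a Cantor space,
and so it is uncountable. It therefore contains a set $S$ that is neither
finite nor cofinite. Almost surely $X^S$ has infinitely many flagged times.
At each of them Lemma~\ref{family}(b) and (\ref{ext}) give $K>|u|\ge h_n$.
In the binary case this is Theorem~\ref{negb}. In the countable case $X^S$
is itself a Markov chain of order two, so we have a contradiction, which
proves Theorem~\ref{negc}.
\done

\end{document}
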